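\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\SS}{\mathcal S}
\newcommand{\al}{\alpha}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[The optimal speed of Newton's method]{The optimal speed of Newton's method for polynomials with random roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the $d$ roots of a polynomial be independent and uniform in the unit disk. For every $n$ between $Cd(\log\log d)^2$ and $d^2$, we construct $n$ starting points among which, with high probability, there are $d$ whose Newton orbits find all roots to precision $\eps$ in $O(d^3/n+d\log|\log\eps|)$ iterations altogether. Bilarev, Aspenberg and Schleicher obtained $O(d^2\log^4d+d\log|\log\eps|)$ with about $3.33\,d\log^2d$ points. For that many points our leading term is $d^2/\log^2d$, which is below the quadratic barrier for starting points away from the disk.

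The order $d^3/n$ is optimal throughout this range: no $n$ points, wherever they are placed, can find the roots faster from within their immediate basins.
\end{abstract}
\maketitle

\section{Introduction}

To find all roots of a polynomial $p$ by iterating the Newton map $N(z)=z-p(z)/p'(z)$, one has to decide where to start and how long to iterate. Suppose that $p$ has degree $d$ and that its roots lie in the unit disk $\D$. Hubbard, Schleicher and Sutherland \cite{HSS} gave $O(d\log^2d)$ points that meet the immediate basin of every root of every such $p$. Bollob\'as, Lackmann and Schleicher \cite{BLS} showed that a random set of $O(d(\log\log d)^2)$ points does so, with high probability, for each given $p$.

The number of iterations was bounded by Schleicher \cite{S}. For independent uniform roots, Bilarev, Aspenberg and Schleicher \cite{BAS} proved that, with probability at least $1-2/d$, a fixed set of $3.33\,d\log^2d\,(1+o(1))$ points contains $d$ points that reach all roots to precision $\eps$ in a total of $O(d^2\log^4d+d\log|\log\eps|)$ iterations.

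All these starting points keep a definite distance from $\D$, and this alone forces $\Omega(d^2)$ iterations \cite{BAS}. The adaptive method of \cite{RSS} is much faster in experiments, but it is heuristic. In this paper we keep a fixed starting set and place it inside the disk. Our main result gives the number of iterations as a function of the size of the set.

\begin{theorem}[Speed With $n$ Starting Points]\label{T:main}
Fix $A\ge1$ and $\eta\in(0,1/3]$. There is a constant $C$ such that for $d\ge3$ and
\[
Cd(\log\log d)^2\le n\le d^2
\]
there is an explicit set $\SS_{d,n}$ of at most $n$ points with the following property. Let $p(z)=\prod_{j=1}^d(z-\al_j)$, where the $\al_j$ are independent and uniform in $\D$. With probability at least $1-d^{-A}$, there are points $z^{(j)}\in\SS_{d,n}$, one in the immediate basin of each $\al_j$, and integers $t_j\ge0$ such that
\[
|N^{t_j+m}(z^{(j)})-\al_j|\le2^{-2^m}\quad(m\ge0),\qquad
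\sum_jt_j\le\frac{Cd^3}{n},\qquad \max_jt_j\le Cd .
\]
If $d^{1+\eta}\le n\le d^2/\log^{24}d$, then in addition $\max_jt_j\le Cd^2/n$.
\end{theorem}

Precision $\eps\le1/2$ thus takes $O(d^3/n)+d\log_2|\log_2\eps|$ iterations for all roots together. The first term cannot be lowered.

\begin{theorem}[Matching Lower Bound]\label{T:lower}
Fix $b\in(0,1/4]$. There is a constant $C$ such that for all large $d$, every set $\SS\subset\C$ of $n$ points and every $\gamma>0$, the following event has probability at most $C\gamma+1/d$. There are distinct points $z^{(1)},\dots,z^{(d)}\in\SS$ and integers $t_j\ge1$ with
\[
|N^{t_j}(z^{(j)})-\al_j|\le1/d,\qquad \sum_jt_j\le\gamma d^3/n,
\]
and each $z^{(j)}$ lies in the immediate basin of $\al_j$ or has modulus at least $b$.
\end{theorem}

\begin{remark}
With as many points as in \cite{BAS}, the leading term drops from $d^2\log^4d$ to $d^2/\log^2d$. With only $O(d(\log\log d)^2)$ points it is still $o(d^2)$, and with $d^{3/2}$ points it is $d^{3/2}$. Unlike the set in \cite{BAS}, ours is not claimed to find the roots of the exceptional polynomials. Adjoining the points of \cite{HSS} restores that guarantee.
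\end{remark}

\begin{remark}[Counting the Unsuccessful Orbits]
As in \cite{S,BAS}, the sum $\sum t_j$ counts only the $d$ successful orbits. For $d^{1+\eta}\le n\le d^2/\log^{24}d$, we can run \emph{all} $n$ orbits for $Cd^2/n$ steps. This brings every root into quadratic convergence at a total cost of $O(d^2)$ iterations, which is optimal in the sense of Theorem~\ref{T:lower}.
\end{remark}

\begin{remark}[Sources of the Method]
The Blaschke model of an immediate basin and the use of the fixed point formula come from \cite{HSS}. The idea that a step of small hyperbolic length occupies a definite area is from \cite{S}. That few roots can have many channels, so that these roots may be treated separately, is from \cite{BLS}. Replacing $p'/p$ near a root by its mean plus one pole is the basis of the work on pairing of roots and critical points \cite{Ha,KS,OW}. The main new step is to confine each immediate basin to a thin tube.
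\end{remark}

\section{Starting points inside the unit disk}

Throughout, $d$ is large. This is no restriction, since for bounded $d$ and large $C$ the range of $n$ in Theorem~\ref{T:main} is empty. Positive constants $c,C$ depend only on $A$ and $\eta$ and may change from line to line. We regard $\Z^2$ as a subset of $\C$ and put
\[
L=\log d,\qquad r_0=d^{-1/3},\qquad \ell(z)=\frac1{d\max\{|z|,r_0\}} .
\]
In most of the disk, $\ell(z)$ will be the length of a Newton step.

\begin{definition}[Grid of Fences]
Let $1\le T\le d$, and let $K$ be a large constant. For $i\ge0$ put $\theta_i=\min\{8^iT/d,10^{-4}\}$. For each $R\in\{1,e^{-\theta_i},e^{-2\theta_i},\dots\}$ with $R\ge r_0$, the \emph{fence of level $i$ and radius $R$} is
\[
\{z\in2^{-i}\ell(R)\Z^2:\ \bigl||z|-R\bigr|\le2\ell(R)\}.
\]
The set $\SS(T)$ consists of all fences with $2^i\le K\log L$, all fences with $2^i\le KL$ and $R\le2/L$, and the points of $d^{-3/4}\Z^2$ of modulus at most $10r_0$.
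\end{definition}

A fence has $O(4^idR^2)$ points. The fences of level $i$ and radius at most $R$ therefore have $O(4^idR^2/\theta_i)$ points together. Since $1/\theta_i\le8^{-i}d/T+10^4$, summation over $i$ gives
\begin{equation}\label{E:size}
|\SS(T)|\le C_*\bigl(d^2/T+d(\log\log d)^2\bigr)
\end{equation}
for a constant $C_*\ge1$ depending on $K$.

We next collect what we need about immediate basins. Let $p$ have simple roots in $\D$, and let $U$ be the immediate basin of a root $\al$. It is simply connected \cite{P}. A Riemann map $\varphi\colon U\to\D$ with $\varphi(\al)=0$ conjugates $N$ to a Blaschke product $f$ of some degree $k_\al\le d$, with $f(0)=f'(0)=0$ \cite{HSS}. Since $U$ contains $k_\al-1$ of the $2d-2$ critical points of $N$,
\begin{equation}\label{E:degrees}
\sum_\al k_\al\le3d .
\end{equation}

Let $d_U$ be the hyperbolic distance of curvature $-1$. Its density is at least $1/(2\operatorname{dist}(z,\partial U))$. Put
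\[
\rho(z)=d_U(z,\al),\qquad \tau(z)=d_U(z,N(z)).
\]
We call $\{|\varphi|\le1/2\}$ the \emph{core}, and write $t_U(z)$ for the number of steps that $z$ needs to enter it. Along an orbit, $\tau$ does not increase. As $|f(x)|\le|x|^2$, each step from a point other than $\al$ decreases $\rho$, and outside the core it does so by at least $1/2$. Hence
\begin{equation}\label{E:rho}
t_U(z)\le2\rho(z)+1,\qquad \rho(z)\le\tau(z)t_U(z)+2 .
\end{equation}
Since $U$ omits the other roots, Koebe's theorems give $|z-\al|\le32|\varphi(z)|$ in the core. Therefore
\begin{equation}\label{E:quad}
|N^{t_U(z)+3+m}(z)-\al|\le2^{-2^m}\qquad(m\ge0).
\end{equation}

The following lemma is a local version of the estimate for the widest channel in \cite{HSS}.

\begin{lemma}[Short Steps Along a Geodesic]\label{L:geo}
Let $4L\le\Lambda\le\infty$. Suppose that $N(z)=\al$ has at most $k$ solutions in $U$ with $\rho(z)\le\Lambda$, counted with multiplicity. Then there is a geodesic of length $\Lambda/3$, starting at $\al$, on which $\tau\le2\log(7k)$.
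\end{lemma}

\begin{proof}
Write $f=g\tilde g$, where $\tilde g$ is the product of the factors $\frac{|a|}a\frac{a-x}{1-\bar ax}$ over the zeros $a$ at hyperbolic distance more than $\Lambda$ from $0$. Then $g$ has degree at most $k$, and $g(0)=g'(0)=0$. By the holomorphic fixed point formula \cite[\S12]{M}, the multipliers of its at most $k-1$ fixed points on $\partial\D$ satisfy $\sum1/(\lambda_i-1)=1$. So one of these fixed points, $\xi$, has multiplier at most $k$.

Let $x=s\xi$ with $0\le s<1$. Julia's lemma gives
\[
\frac{|\xi-g(x)|^2}{1-|g(x)|^2}\le k\,\frac{1-s}{1+s},\qquad\text{so}\qquad|\xi-g(x)|\le2k(1-s).
\]
Each factor of $\tilde g(x)$ differs from $1$ by at most $2(1-|a|)/(1-s)\le4e^{-\Lambda}/(1-s)$. If $x$ is within distance $\Lambda/3$ of $0$, then $1-s\ge e^{-\Lambda/3}$, and so $|1-\tilde g(x)|\le1-s$. Thus $|f(x)-x|\le3k(1-s)$. Finally $|f(x)|\le s$, so at $\varphi^{-1}(x)$ we have $\sinh(\tau/2)\le|f(x)-x|/(1-s^2)\le3k$.
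\end{proof}

\begin{lemma}[Inscribed Disks]\label{L:disk}
Let $z\in U$, let $\tau_0\ge\max\{1,\tau(z)\}$, and let $0<s\le|N(z)-z|$. Then $U$ contains a disk of radius $s/(4\tau_0)$, centered within $s$ of $z$, whose points $y$ satisfy $d_U(y,z)\le\tau_0+2$ and $\tau(y)\le\tau_0+3$.
\end{lemma}

\begin{proof}
The initial arc of Euclidean length $s$ of the geodesic from $z$ to $N(z)$ has hyperbolic length at most $\tau_0$. It therefore contains a point $w$ with $\operatorname{dist}(w,\partial U)\ge s/(2\tau_0)$. Moreover
\[
\tau(w)\le d_U(w,N(z))+d_U(N(z),N(w))\le\tau(z).
\]
Points within $s/(4\tau_0)$ of $w$ have hyperbolic distance at most $\log3$ from $w$.
\end{proof}

\section{Independent uniform roots}

From now on the roots are random. The logarithmic derivative $F=p'/p$ has mean
\[
F_0(z)=d\bar z\quad(|z|\le1),\qquad F_0(z)=d/z\quad(|z|\ge1).
\]
Away from the roots, orbits therefore move towards the origin in steps of length about $\ell$. Near a root they can be thrown far off course.

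We first remove the poles of $F$ to obtain a stable map $M$, and show that no orbit of $M$ passes many roots. It follows that each immediate basin lies in a thin tube around a backward orbit of $M$. The geodesic of Lemma~\ref{L:geo} must run along this tube and cross the next fence, where Lemma~\ref{L:disk} produces a starting point. A basin of degree $k$ needs a fence with $2^i\asymp\log k$, and takes about $T\log^3k$ steps. By \eqref{E:degrees}, the average is $O(T)$.

\subsection{Spacing of the roots}

Put $\beta=d^{-3/5}$, and let $\delta(z)$ be the distance from $z$ to the nearest root. A root is \emph{isolated} if there is no other root within $2\beta$ of it.

\begin{lemma}[Spacing Conditions]\label{L:static}
There is a constant $\kappa$ such that the following hold with probability $1-O(d^{-A-1})$.
\begin{enumerate}
\item[(a)] Any two roots are at least $d^{-A-2}$ apart.
\item[(b)] Every disk of radius $2\beta$ contains at most $\kappa$ roots.
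\item[(c)] For all $|z|\le5$, $\ \bigl|\sum_{|z-\al_j|>\beta}(z-\al_j)^{-1}-F_0(z)\bigr|\le CLd^{3/5}$.
\item[(d)] All but $Cd^{4/5}$ roots are isolated.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is a union bound over pairs. For (b), it suffices to consider $O(\beta^{-2})$ fixed disks of radius $3\beta$. Each contains $\kappa$ roots with probability at most $(9d^{-1/5})^\kappa$.

In (c), the summands are bounded by $1/\beta$ and have second moment $O(L)$, and the sum has mean $F_0(z)+O(d\beta)$. Bernstein's inequality gives the estimate at all $O(d^4)$ relevant points of $d^{-2}\Z^2$. On moving $z$ to the nearest such point, at most $\kappa$ terms of size $O(1/\beta)$ enter or leave the sum, and the others change by $O(d^{1/5})$ in total.

For (d), a root lies within $2\beta$ of an earlier one with conditional probability at most $4d^{-1/5}$. By Chernoff's bound this happens at most $8d^{4/5}$ times, except with negligible probability. Now use (b).
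\end{proof}

We assume these conditions in all deterministic arguments below. They imply, for $|z|\le5$,
\begin{equation}\label{E:F}
|F(z)-F_0(z)|\le\frac\kappa{\delta(z)}+CLd^{3/5},\qquad
\sum_{|z-\al_j|>\beta}|z-\al_j|^{-2}\le CLd^{6/5}.
\end{equation}
The first estimate remains true if terms are omitted from $F$, as long as their number is bounded.

\subsection{Roots along an orbit}

Put $h=L^3$, and let $B_j$ be the closed disk of radius $h\ell(\al_j)=o(\beta)$ around $\al_j$. Fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ that equals $0$ on $[0,1/2]$ and $1$ on $[1,\infty)$. On $\Omega=\{r_0\le|z|\le5\}$ define
\[
g_j(z)=\frac{\chi\bigl(|z-\al_j|/(h\ell(\al_j))\bigr)}{z-\al_j},\qquad u=\frac1{\sum_jg_j},\qquad M(z)=z-u(z).
\]
Thus $M=N$ outside the interiors of the $B_j$.

Let $s_j(z)=h+|z-\al_j|/\ell(z)$ and $\Sigma=\sum_js_j^{-2}$, and let $\nu(z)$ be the number of disks $B_j$ containing $z$. For $i=0,1,2$ we have $|\nabla^ig_j|\le C(\ell s_j)^{-1-i}$, and $\bar\partial g_j$ vanishes outside $B_j$. Since $\ell\le d^{-2/3}$, Lemma~\ref{L:static} and \eqref{E:F} give $\Sigma\le C/h^2$ and
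\begin{equation}\label{E:u}
u=\frac{1+O(1/h)}{F_0},\qquad|\nabla u|\le C\Sigma,\qquad|\nabla^2u|\le\frac{C\Sigma}{h\ell},\qquad|\bar\partial u|\le\frac{C\nu}{h^2}.
\end{equation}
In particular $M$ decreases the modulus. By the contraction principle, it has a unique smooth inverse on $\{2r_0\le|z|\le4\}$.

A \emph{scale} is a power of two $r\in[8r_0,1]$. When a scale is fixed, we write
\[
\ell=1/(dr),\qquad D=dr^2\ge d^{1/3}.
\]
On the annulus $r/4\le|z|\le4r$, and within $o(r)$ of it, $\ell(z)\asymp\ell$ and
\begin{equation}\label{E:step}
\ell/5\le|z|-|M(z)|\le|z-M(z)|\le5\ell .
\end{equation}
A pair $(z,t)$ with an integer $t\ge0$ is \emph{admissible} if $r/4+6t\ell\le|z|\le4r$. Then $t\le D$, and the orbit $z,M(z),\dots,M^t(z)$ stays in this annulus. We consider the following condition, with a constant $C_0\ge1$.

\begin{description}
\item[Tube Condition (TC)] For every integer $W\ge h$, the number of roots within $W\ell$ of $\{z,\dots,M^t(z)\}$ is at most $C_0(\mu+L)$, where $\mu=W(t+W)/D$. If $\mu\le d^{-\eta/3}$, this number is at most $C_0$.
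\end{description}

\begin{lemma}[Stability]\label{L:stable}
If an admissible pair $(z,t)$ satisfies TC, then $\nabla M^t(z)$ and its inverse have norm at most a constant $C_1$, which may depend on $C_0$.
\end{lemma}

\begin{proof}
Put $E=\Sigma/h+\nu/h^2$. By \eqref{E:u} and Taylor's formula,
\[
\nabla M(y)v=(1-\partial u(y))v+O(E(y)|v|),\qquad
u(M(y))=\bigl(1-\partial u(y)+O(E(y))\bigr)u(y).
\]
So one step multiplies the length $|v|/|u(y)|$ of a tangent vector by $1+O(E(y))$. As $|u|\asymp\ell$ and $E=o(1)$, it suffices to bound $\sum_{i\le t}E(z_i)$, where $z_i=M^i(z)$.

Let $\sigma_j=\min_is_j(z_i)$. The moduli of the $z_i$ are $\ell/5$ apart, so $\sum_is_j(z_i)^{-2}\le C\min\{1/\sigma_j,D/\sigma_j^2\}$. Group the roots by the dyadic size $W\in[h,Cd]$ of $\sigma_j$. Then TC gives
\[
\sum_i\Sigma(z_i)\le C\sum_W\Bigl(W+\frac{W^2}D+L\Bigr)\min\Bigl\{\frac1W,\frac D{W^2}\Bigr\}\le CL .
\]
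Also by TC, the orbit meets at most $Ch$ disks $B_j$, and it meets each at most $Ch$ times. Thus $\sum_i\nu(z_i)\le Ch^2$, and $\sum_iE(z_i)\le C$.
\end{proof}

An orbit depends on the roots that it passes, so TC is not a direct consequence of independence. We delete a few roots and use stability to see that the orbit hardly moves.

\begin{lemma}[The Tube Condition Holds]\label{L:tube}
For a suitable $C_0$, with probability $1-O(d^{-A-1})$, the conditions of Lemma~\ref{L:static} hold and all admissible pairs at all scales satisfy TC.
\end{lemma}

\begin{proof}
Suppose that the spacing conditions hold and that TC fails at scale $r$. Choose a violation $(z,t,W)$ with $t$ minimal. Necessarily $W\le d$. Lemma~\ref{L:stable} applies to all admissible pairs $(y,t')$ with $t'<t$.

Let $J$ consist of the indices of any $m\le(A+9)L$ of the roots within $W\ell$ of the orbit. Define $M_J$ like $M$, but omit the $g_j$ with $j\in J$. Then
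\[
|M_J(y)-M(y)|\le C\ell\sum_{j\in J}1/s_j(y)=o(\ell),
\]
and $M_J$ also satisfies \eqref{E:step}. Let $y_0\in d^{-2}\Z^2$ be nearest to $z$, and put $y_i=M_J^i(y_0)$. By \eqref{E:step}, $\sum_{i\le t}1/s_j(y_i)\le CL$ for each $j$. Hence the errors
\[
|y_1-M(z)|,\quad|y_2-M(y_1)|,\quad\dots,\quad|y_t-M(y_{t-1})|
\]
have sum at most $CmL\ell$. The $i$-th error is the length of a segment whose points $y$ give admissible pairs $(y,t-i)$. The remaining iterations therefore magnify it by at most $C_1$. For large $d$, telescoping gives
\[
|y_i-M^i(z)|\le CC_1mL\ell\le h\ell\qquad(0\le i\le t).
\]
So all $\al_j$ with $j\in J$ lie in the $2W\ell$-neighborhood $Y_J$ of $\{y_0,\dots,y_t\}$.

Now fix $(r,y_0,t,W)$ and $m$. Define $Y_J$ in this way for every $m$-element set $J$, taking it to be empty if the $M_J$-orbit is undefined or has a step longer than $5\ell$. Then $Y_J$ depends only on the roots with indices outside $J$. Its area is at most $C_2W(t+W)\ell^2=C_2\mu/d$, where $C_2$ is absolute. Thus the expected number of sets $J$ with $\{\al_j:j\in J\}\subset Y_J$ is at most $(C_2\mu)^m/m!$.

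A minimal violation with at least $k\ge m$ roots produces at least $\binom km$ such sets. By Markov's inequality, its probability is at most $(eC_2\mu/k)^m$. For the first clause of TC, take $m=\lceil(A+8)L\rceil$ and $k=\lceil C_0(\mu+L)\rceil$. For the second, take $m=k=\lceil3(A+9)/\eta\rceil$. If $C_0$ is large, both probabilities are at most $d^{-A-8}$. There are at most $d^7$ choices of $(r,y_0,t,W)$.
\end{proof}

From now on we also assume TC. Lemma~\ref{L:stable} then gives, at every scale,
\begin{equation}\label{E:lip}
\|\nabla M^{\pm t}(y)\|\le C\qquad\text{for } r/3\le|y|\le3r,\quad 0\le t\le D/100 .
\end{equation}

\subsection{The shape of the immediate basins}

A \emph{chain} is a finite sequence in $\{2r_0\le|y|\le2\}$ in which each move is either a \emph{step} $y\mapsto M(y)$ or a \emph{jump} between two points of one disk $B_j$. Each index $j$ may be used for at most one jump.

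\begin{lemma}[Chains Follow Orbits]\label{L:chain}
Let a chain lead from $x$ to $y$, where $|y|>8r_0$, and let $r$ be a scale with $r/2\le|y|\le2r$. If the chain has $t\le D/100$ steps, then
\[
|x-M^{-t}(y)|\le CL^7\ell .
\]
For any number of steps, $|x|\ge|y|-CL^7\ell(y)$.
\end{lemma}

\begin{proof}
Let $t\le D/100$. We claim that there are at most $CL^4$ jumps. By passing to a final part of the chain, we may assume in proving this that there are at most $L^5$. The chain then stays in $0.49r\le|z|\le2.1r$, where \eqref{E:lip} applies.

Consider a subchain with $t'$ steps and $m\ge1$ jumps. Each jump has length at most $Ch\ell$, so by \eqref{E:lip} the subchain stays within $Cmh\ell$ of the $M$-orbit of its first point. The $m$ roots used for the jumps are equally close to this orbit. By TC,
\[
m\le C(mht'/D+L).
\]
If $t'\le cD/h$, this forces $m\le CL$. The whole chain splits into $O(h)$ such subchains, which proves the claim. Carrying each jump backwards by \eqref{E:lip} gives $|x-M^{-t}(y)|\le CL^4h\ell$.

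Since $M^{-1}$ increases the modulus, the last assertion follows for $t\le D/100$. For a longer chain, remove a final part with $\lfloor D/100\rfloor$ steps. The new endpoint has modulus at least $|y|+r/600$, and we conclude by induction.
\end{proof}

We call a root $\al$ \emph{outer} if $|\al|>8r_0$, and \emph{central} otherwise.

\begin{lemma}[Basins Are Covered by Chains]\label{L:cover}
If $\al$ is outer, then every $z\in U$ with $|z|\le2$ is the first point of a chain that ends at $\al$.
\end{lemma}

\begin{proof}
Let $\rho^*\le\infty$ be the infimum of $\rho$ on $U\cap\{|z|\le2r_0\}$. It is attained if it is finite. The set $U^*=\{z\in U:\rho(z)\le\rho^*\}$ is forward invariant and lies in $\{|z|\ge2r_0\}$.

Start at a point of $U^*$ of modulus at most $2$, and proceed as follows until $\al$ is reached. If the current point $y$ lies in the interior of some $B_j$, jump to a point of $B_j\cap U$ at which $\rho$ is minimal. Otherwise step to $M(y)=N(y)$.

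Every move strictly decreases $\rho$, because $\rho$ has no local minimum other than $\al$. So after a jump in $B_j$, the sequence never visits the interior of $B_j$ again before reaching $\al$. There are thus finitely many jumps. The process ends, since an uninterrupted Newton orbit in $U$ enters the interior of the disk around $\al$. The result is a chain.

If $\rho^*$ were finite, this would give a chain to $\al$ from a point of modulus $2r_0$, contrary to Lemma~\ref{L:chain}. Hence $U^*=U$.
\end{proof}

For an outer root, take the scale with $r/2<|\al|\le r$, and define the \emph{height}
\[
H(z)=\min\{(|z|-|\al|)/\ell,\ D/1000\}.
\]

\begin{lemma}[Thin Basins]\label{L:thin}
Let $\al$ be an outer root.
\begin{enumerate}
\item[(a)] For $z,w\in U$ we have $H(z)\ge-CL^7$ and $|H(z)-H(w)|\le CL^7d_U(z,w)$.
\item[(b)] The set $U\cap\{H<D/1000\}$ meets at most $CL^7$ of the disks $B_j$.
\item[(c)] The equation $N(z)=\al$ has at most $C$ solutions in $U$ with $\rho(z)\le Dd^{-\eta/2}$.
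\item[(d)] If $|\al|\ge1/L$, then $k_\al\le L^C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lower bound for $H$ follows from Lemmas~\ref{L:chain} and~\ref{L:cover}. Put $a_t=M^{-t}(\al)$, and let $z\in U$ have $H(z)<D/1000$. A chain from $z$ to $\al$ has $t\le D/100$ steps, since otherwise Lemma~\ref{L:chain} and \eqref{E:step} would give $|z|\ge|\al|+r/600$. Consequently
\begin{equation}\label{E:tube}
|z-a_t|\le CL^7\ell,\qquad t\le5H(z)+CL^7 .
\end{equation}
By \eqref{E:step}, two such points of equal modulus have values of $t$ that differ by at most $CL^7$, so they are within $CL^7\ell$ of each other. Hence $\operatorname{dist}(z,\partial U)\le CL^7\ell$. The resulting lower bound on the hyperbolic density proves (a). Part (b) follows from \eqref{E:tube} and TC with $W\asymp L^7$.

For (c) and (d), we count solutions by counting disks. Apart from a double solution at $\al$, the solutions of $N(z)=\al$ are the zeros of $F_\al=F-1/(z-\al)$, which lie in $\D$ by the Gauss--Lucas theorem. Outside the disks $B_j$ we have $F_\al=(1+o(1))F_0$ on $\Omega$. Each $B_j$ meeting $U$ is surrounded by a circle of radius $O(h\ell(\al_j))$ that misses all the disks, by Lemma~\ref{L:static}(b). The argument principle shows that $F_\al$ has as many zeros as poles inside this circle, hence at most $\kappa$. So a subset of $U$ meeting $m$ disks contains at most $2+\kappa m$ solutions.

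By (a), the set $\{\rho\le Dd^{-\eta/2}\}$ has height at most $CL^7Dd^{-\eta/2}$. Apply \eqref{E:tube} and TC, now with $\mu\le CL^{14}d^{-\eta/2}\le d^{-\eta/3}$. This proves (c).

For (d), let $z\in U$ with $|z|\le2$. Working backwards from $\al$, cut a chain from $z$ into pieces of $\lfloor D/100\rfloor$ steps, each at the scale of its endpoint. The initial piece may be shorter. Going backwards, every full piece multiplies the modulus by at least $1+c$, so there are $O(\log L)$ pieces. By \eqref{E:lip} and Lemma~\ref{L:chain}, each piece multiplies the distance to the corresponding point $a_t$ by at most $C$, and adds at most $CL^8/d$. Thus $z$ is within $L^C/d$ of the backward orbit of $\al$. The relevant part of this orbit is a union of $O(\log L)$ admissible orbits. By TC, $U$ meets at most $L^C$ disks.
\end{proof}

\subsection{Proof of the main theorem}

We first bound the time that an orbit can lose near the roots. This is the area argument of \cite{S}, applied to a single disk.

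\begin{lemma}[Few Visits to One Disk]\label{L:visits}
Let $U$ be any immediate basin. Let $Z\subset U\cap B_j$ be a set of points outside the core, with $\tau\le3L$, whose values of $\rho$ differ pairwise by at least $1/2$. Then $|Z|\le CL^9$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:static}(a), $N$ at least halves the distance to a root on the disk of radius $2d^{-A-4}$ around it. This disk lies in the immediate basin of that root, and by the Schwarz lemma the concentric disk of half the radius lies in its core. Hence $\delta(z)\ge d^{-A-4}$ for $z\in Z$.

Put $\ell=\ell(\al_j)$ and $\delta^*(z)=\min\{\delta(z),\ell\}$. By \eqref{E:F}, $|N(z)-z|\ge c\delta^*(z)$. Lemma~\ref{L:disk} gives a disk of radius $c\delta^*(z)/L$, within $2\delta^*(z)$ of $z$, on which $|\rho-\rho(z)|\le3L+2$. No point belongs to more than $CL$ of these disks.

Comparing areas, at most $Ch^2L^3$ points of $Z$ have $\delta^*=\ell$. The others fall into $O(L)$ classes $2^{-i-1}\ell\le\delta^*<2^{-i}\ell$. The disks belonging to one class lie within $C2^{-i}\ell$ of one of at most $\kappa$ roots, so each class has at most $CL^3$ points.
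\end{proof}

\begin{lemma}[Height Bounds Time]\label{L:time}
Let $\al$ be outer. If $z\in U$ has $\tau(z)\le3L$ and $H(z)\le D/2000$, then $t_U(z)\le5H(z)+CL^{24}$.
\end{lemma}

\begin{proof}
Follow the orbit until it enters the core or reaches height $D/1000$. By Lemmas~\ref{L:thin}(b) and~\ref{L:visits}, at most $CL^{16}$ of the steps start in one of the disks $B_j$. By Lemma~\ref{L:thin}(a), each of them raises $H$ by at most $CL^8$. Every other step lowers $H$ by at least $1/5$. Since $L^{24}=o(D)$, the height $D/1000$ is never reached. The claim now follows from $H\ge-CL^7$.
\end{proof}

\begin{theorem}[One Root]\label{T:one}
If $K$ is large enough, then for every root $\al$ the minimum $t_\al$ of $t_U$ on $\SS(T)\cap U$ exists and satisfies
\[
t_\al\le C\min\{d,\ T\log^3k_\al+L^{24}\}.
\]
If $T=O(d^{1-\eta})$, then $t_\al=O(T+L^{24})$. If $\al$ is outer and isolated, and $T\le L^{24}$, then $t_\al\le CT$.
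\end{theorem}

\begin{proof}
We treat three cases.

\medskip\noindent\textbf{The Central Case.}
Lemma~\ref{L:geo} with $\Lambda=\infty$ gives an infinite geodesic from $\al$ on which $\tau\le3L$. The component of $\bigcup B_j$ containing $\al$ consists of at most $\kappa$ disks. Apply Lemma~\ref{L:visits} to the points of the geodesic at integer distances from $\al$. It shows that the geodesic reaches the boundary of this component at a point $z$ with $\rho(z)\le CL^9$.

Here $|z|\le9r_0$, and $|N(z)-z|\ge cd^{-2/3}$ by \eqref{E:F}. Lemma~\ref{L:disk} gives a nearby disk of radius $cd^{-2/3}/L>d^{-3/4}$ on which $\rho\le CL^9$. It contains a point of $\SS(T)$, so $t_\al\le CL^9$ by \eqref{E:rho}.

\medskip\noindent\textbf{The Outer Case.}
Apply Lemma~\ref{L:geo} with $\Lambda=\infty$ and $k=k_\al$. If $T=O(d^{1-\eta})$, apply it also with $\Lambda=Dd^{-\eta/2}\ge d^{1/6}$ and with the constant $k$ provided by Lemma~\ref{L:thin}(c). In either case we obtain a geodesic $\Gamma$ on which $\tau\le\tau_0=2\log(7k)$, and $\tau_0+3\le3L$.

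Let $i$ be the least integer with $2^i\ge C_3\tau_0$, where $C_3$ is a large constant. Let $R\ge|\al|$ be the smallest radius of a fence of level $i$. For large $K$, this fence belongs to $\SS(T)$. Indeed, if $|\al|\ge1/L$, then $k\le L^C$ by Lemma~\ref{L:thin}(d), and otherwise $R\le2/L$ and $k\le d$. The annulus of the fence lies below the height
\[
H_0=2\theta_iD+5\le\min\{D/2000,\ CT\log^3k\}.
\]

By Lemma~\ref{L:time} and \eqref{E:rho}, points of $\Gamma$ of height at most $H_0$ have $\rho\le CL(H_0+L^{24})$. This is less than $\Lambda/3$; in the second case we use that $H_0=O(Dd^{-\eta}+1)$. So $\Gamma$ rises above $H_0$. In particular, it contains an arc from a point $z_1$ of modulus $R$ to the circle $|z-z_1|=\ell(R)$, running inside that circle.

At most $\kappa$ roots are near this arc, and $\kappa$ disks of radius $\ell(R)/(3\kappa)$ cannot cover it. It therefore contains a point $z$ with $\delta(z)\ge\ell(R)/(3\kappa)$. By \eqref{E:F}, $|N(z)-z|\ge c\ell(R)$, where we may take $c\le1/2$. Lemma~\ref{L:disk} gives a disk of radius $c\ell(R)/(4\tau_0)$ that lies both in $U$ and in the annulus of the fence, and on which $\tau\le3L$. If $C_3$ is large, this disk contains a point of the fence. Lemma~\ref{L:time} yields $t_\al\le5H_0+CL^{24}$, which proves the first two assertions.

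\medskip\noindent\textbf{The Isolated Case.}
Let $\al$ be outer and isolated, and let $T\le L^{24}$. Use the coordinate $w=d\bar\al(z-\al)$. For $|w|\le L^{25}$, Lemma~\ref{L:static}(c) gives $F/(d\bar\al)=1/w+1+O(d^{-1/20})$. Hence $N$ at least halves $|w|$ on $\{|w|\le1/10\}$, and $\{|w|\le1/20\}$ lies in the core.

Within $1/10$ of the interval $[0,L^{25}-1]$, the map $N$ differs by $O(d^{-1/20})$ from $N_0(w)=w^2/(1+w)$. In this convex region $|N_0'(w)|=|1-(1+w)^{-2}|\le1$, because $\operatorname{Re}(1+w)^2\ge1/2$.

The next fence of level $7$ contains a point within $1/100$ of some $x_0\in[0,CT]$. Every $x\in[0,x_0]$ enters $[0,1/50]$ after $O(T)$ iterations of $N_0$. During this time, the $N$-orbit of any point within $1/100$ of $x$ stays within $1/50$ of the $N_0$-orbit of $x$. So the whole $1/100$-neighborhood of $[0,x_0]$ enters the core in $O(T)$ steps. Being connected, it lies in $U$.
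\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose that $2C_*d(\log\log d)^2\le n\le d^2$. Put $T=2C_*d^2/n\in[1,d]$ and $\SS_{d,n}=\SS(T)$. By \eqref{E:size}, this set has at most $n$ points. The event of Lemma~\ref{L:tube} has probability at least $1-d^{-A}$. On it, choose for each root a point that attains $t_\al$, and put $t_j=t_{\al_j}+3$. The convergence estimate is \eqref{E:quad}, and both bounds on $\max t_j$ follow from Theorem~\ref{T:one}.

If $T\ge L^{24}$, then \eqref{E:degrees} gives
\[
\sum_jt_j\le CT\sum_\al\log^3k_\al+CdL^{24}\le CdT .
\]
If $T<L^{24}$, the isolated outer roots contribute at most $CdT$. By Lemma~\ref{L:static}(b) and (d), there are at most $Cd^{4/5}$ other roots, and each contributes at most $CL^{27}$. In both cases $\sum t_j\le CdT\le Cd^3/n$.
\end{proof}

\subsection{Proof of the lower bound}

We take $A=1$ and $\eta=1/3$, and let constants depend on $b$. To avoid losing logarithms, we compare an orbit with a gradient line of the polynomial from which one root has been removed.

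\begin{lemma}[One Starting Point]\label{L:hit}
Let $|z_0|\ge b$ and $T\ge1$. The probability that the conditions of Lemma~\ref{L:static} hold and that the Newton orbit $(z_i)$ comes within $1/d$ of a root at some time $i\le T$ is at most $CT/d$.
\end{lemma}

\begin{proof}
We may assume that $T\le cd$ is an integer. For $|z|\ge2$ we have $\operatorname{Re}(zF(z))\ge d/2$, so $|N(z)-z|\le2|z|/d$. Hence we may also assume that $|z_0|\le3$.

Let $Q$ be a large constant; the constants $c,C$ below do not depend on it. Put $V(z)=\sum_j(d|z-\al_j|)^{-3}$, and let $t$ be the first index with $\sum_{i\le t}V(z_i)>Q^{-3}$. On the event in question, $t\le T$.

For $i<t$ we have $\delta(z_i)\ge Q/d$. Let $\Delta_i$ be the disk of radius $Q/(2d)$ around $z_i$. By \eqref{E:F} and induction on $i$, the orbit stays in $b/2\le|z|\le3$, and
\begin{equation}\label{E:flat}
F=(1+O(1/Q))F_0(z_i)\quad\text{on }\Delta_i .
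\end{equation}
The steps have length comparable to $1/d$, and their directions are within $O(1/Q)$ of that of $-z_0$. So the polygon through $z_0,\dots,z_t$ is a graph over a line. Along it, $\arg F$ and each $\arg(z-\al_j)$ remain within $C$ of their initial values.

We claim that $\arg p$ does so too. For $i<t$, put $v_j=1/(F(z_i)(z_i-\al_j))$. Then $\sum v_j=1$ and $|v_j|\le C/Q$, and
\[
\frac{p(z_{i+1})}{p(z_i)}=\prod_j(1-v_j),\qquad
\frac{F(z_{i+1})}{F(z_i)}=\sum_j\frac{v_j}{1-v_j}.
\]
The quadratic terms cancel in the increment of $\log p+\frac12\log F$, which therefore equals
\[
-1+O\Bigl(\sum_j|v_j|^3+\Bigl(\sum_j|v_j|^2\Bigr)^2\Bigr)=-1+O\bigl(V(z_i)+d^{-3/2}\bigr).
\]
Here we have separated the at most $\kappa$ roots within $\beta$ of $z_i$, and used \eqref{E:F} for the others. The errors have bounded sum over $i<t$. Taking imaginary parts proves the claim.

Fix $j$, and put $q(z)=p(z)/(z-\al_j)$. Continue $\log q$ along the polygon. We have shown that $|\arg q(z_i)-\arg q(z_0)|\le C$. Since \eqref{E:flat} also holds for $q'/q$, the map $\log q$ is injective on $\Delta_i$, has derivative comparable to $d$, and covers a disk of radius $cQ$ around $\log q(z_i)$. For large $Q$ and $i<t$, there is thus a point $w_i$ within $C/d$ of $z_i$ with
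\[
\log q(w_i)=\log|q(z_i)|+\sqrt{-1}\,\arg q(z_0).
\]
Here $w_0=z_0$. Lifting horizontal segments in the disks $\Delta_i$ joins consecutive points $w_i$ by arcs of length at most $C/d$ on which $\arg q$ is constant.

Let $\Gamma_j$ be the gradient line of $\log|q|$ through $z_0$, followed for length $CT/d$ in each direction, and stopped at any zero of $qq'$. Then $z_0,\dots,z_t$ are all within $C/d$ of $\Gamma_j$. Let $Y_j$ be the $(C+1)/d$-neighborhood of $\Gamma_j$. It has area $O(T/d^2)$ and is independent of $\al_j$. The $z_i$ are $c/d$ apart, so
\[
\sum_{i\le t}(1+d|z_i-\al_j|)^{-3}\le CI_j,\qquad
I_j=d^2\int_{Y_j}(1+d|w-\al_j|)^{-3}\,\mathrm{d}\!\operatorname{area}(w).
\]
Integrating first over $\al_j$ gives $\mathbb E I_j\le CT/d^2$. On the other hand, the definition of $t$ implies
\[
\sum_j\sum_{i\le t}(1+d|z_i-\al_j|)^{-3}\ge Q^{-3}/8 .
\]
Markov's inequality for $\sum_jI_j$ bounds the probability by $CQ^3T/d$.
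\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
Outside an event of probability at most $1/d$, the conclusions of Lemma~\ref{L:tube} hold and at least $d/2$ roots have modulus at least $1/2$. By Lemma~\ref{L:thin}(a), the immediate basins of these roots lie in $\{|z|\ge1/4\}$. Their starting points therefore have modulus at least $b$.

Put $T=4\gamma d^2/n$. We may assume that $T\ge1$, since otherwise the event in the theorem is empty. If $\sum t_j\le\gamma d^3/n$, then at most $d/4$ of the $t_j$ exceed $T$. So at least $d/4$ points of $\SS$ of modulus at least $b$ come within $1/d$ of a root in $T$ steps. By Lemma~\ref{L:hit} and Markov's inequality, this has probability at most $CnT/d^2=4C\gamma$.
\end{proof}

\begin{remark}[What Remains Open]
We do not know whether $O(d)$ fixed starting points can find all roots with high probability. The factor $(\log\log d)^2$ comes only from the few basins whose degree may be as large as a power of $\log d$. Also, Theorem~\ref{T:lower} does not cover orbits that start near the origin and reach a distant immediate basin by long jumps.
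\end{remark}

\end{document}
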